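\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Peller's problem with prescribed spectral data]
{Peller's problem for unitary operators with prescribed spectral data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coine, Le Merdy, Potapov, Sukochev and Tomskova constructed $f\in C^2(\T)$, a unitary $U$ and a self-adjoint $Z\in\Sc^2$ such that the second order Taylor remainder of $f(e^{iZ}U)$ is not of trace class. For every order $n\ge2$, we determine the spectral data of $U$ and $Z$ for which this can happen. More precisely, we compute up to constants the supremum of the trace norm of the remainder over the unit ball of $C^n(\T)$ and the unitary orbit of $Z$. It follows that an operator $Z\in\Sc^n$ with singular values $s_k$ occurs in a counterexample if and only if $\sum_k s_k^n\log\log(3+1/s_k)=\infty$. The unitaries which occur are characterized by an explicit condition on their spectral multiplicities.
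\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal H$ be a separable infinite-dimensional Hilbert space, let $\Sc^p$ be its Schatten classes and let $\T$ be the unit circle. Fix an integer $n\ge 2$. Given $f\in C^n(\T)$, a unitary $U$ and a self-adjoint $Z\in\Sc^n$, consider the Taylor remainder
$$
R_n(f,U,Z)=f(e^{iZ}U)-\sum_{r=0}^{n-1}\frac1{r!}\,\frac{d^r}{dt^r}\bigl(f(e^{itZ}U)\bigr)_{\vert t=0}.
$$
The Koplienko--Neidhardt formula \cite{Ko,Ne} expresses the trace of $R_2$ through a spectral shift function. Peller \cite{Pe05} established it for $f$ in the Besov class $B^2_{\infty1}$, and asked whether $R_2$ is of trace class for all $f\in C^2(\T)$. Coine, Le Merdy, Potapov, Sukochev and Tomskova \cite{CLPST2} showed that it is not; they treated the self-adjoint case in \cite{CLPST1}. Counterexamples of higher order were then given in \cite{PSST}. In the positive direction, the trace formula has been extended to functions whose second divided difference admits a Hilbert space factorization \cite{CLSS,CCGP}.

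The operators of \cite{CLPST2} are direct sums of matrices built for the purpose. The aim of this paper is to decide when there is a counterexample in which both $U$ and $Z$ are prescribed, each up to unitary equivalence.

The answer involves the following notions. Let $d$ be the arc length distance on $\T$. Let $\B$ be the unit ball of real BMO, that is, the set of real $\beta\in L^1(\T)$ whose mean oscillation over every arc is at most $1$. Write $\beta(y,r)$ for the mean of $\beta$ over $\{t: d(t,y)\le r\}$. A finite set $\mathcal C\subset\T$ is a \emph{$(\beta,\eps)$-chain} if there is a centre $y\in\T$ such that
$$
d(x,y)\ge\eps,\qquad \bigl|\beta(y,d(x,y))-\beta(y,d(x',y))\bigr|\ge1
$$
for all $x\in\mathcal C$ and $x'\in\mathcal C\setminus\{x\}$. The model case is a geometric progression tending to $y$, with $\beta$ a multiple of $\log d(\cdot,y)$.

Let $E_U$ be the spectral measure of $U$, and let $\mult(x)$ be the infimum of $\rank E_U(I)$ over the open arcs $I\ni x$. Thus $\mult(x)=\infty$ exactly on the essential spectrum $\sigma_e(U)$. Let $L_\beta(k,\eps)$ be the largest $L\ge0$ for which there are $k$ such chains, not necessarily distinct and of $L$ points each, with every $x\in\T$ lying in at most $\mult(x)$ of them. If $s_1\ge s_2\ge\cdots$ are the singular values of $Z$, set
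$$
\Lambda_n(U,Z)=\sup_{\beta\in\B}\ \sum_{k\,:\,s_k>0}s_k^n\,\log\bigl(2+L_\beta(k,s_k)\bigr).
$$
Our main result, Theorem \ref{main} below, asserts that for $\|Z\|\le1$,
$$
\sup_{W\ \text{unitary}}\ \sup_{\|f\|_{C^n}\le1}\ \|R_n(f,U,WZW^*)\|_1\ \approx\ \Lambda_n(U,Z).
$$
Moreover, when $\Lambda_n(U,Z)=\infty$, a generic $W$ yields a counterexample, even with $f$ analytic in the disc. The theorem concerns the whole orbit of $Z$ and does not decide the question for an individual $W$ in this case. Spectral data alone cannot do so, since the remainder is of trace class whenever the two operators commute.

The function $\beta$ disappears from the criterion if only one operator is prescribed (Corollaries \ref{whichZ} and \ref{whichU}).
\begin{itemize}
\item A self-adjoint $Z\in\Sc^n$ occurs in a counterexample if and only if
$$\sum_k s_k^n\log\log(3+1/s_k)=\infty.$$
One may then take for $U$ a copy of the bilateral shift.
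\item A unitary $U$ occurs in a counterexample if and only if
$$\sum_j2^{-nj}\mu_j(M)=\infty\qquad\text{for every }M\ge1,$$
where $\mu_j(M)$ is the $M$-th largest of the ranks of $E_U$ on the $2^j$ dyadic arcs of generation $j$. This holds whenever $\sigma_e(U)$ is infinite.
\end{itemize}

As in \cite{AdPS,CLPST2}, the lower estimate comes from a triangular truncation along a geometric progression. Most of the work lies in the upper estimate. It builds on the reduction of divided differences and the use of imaginary powers due to Potapov, Skripka and Sukochev \cite{PSS}, developed further by Caspers and Reimann \cite{CR}. Matching the frequencies of $f$ with the size of the perturbation is an idea of Aleksandrov and Peller \cite{AP}. The new step is to attach to $f$ one function $\beta$ which records the oscillations of $f^{(n)}$, and to remove a maximal family of long chains from the spectrum. The removed part has controlled rank, and only short triangular truncations act on the rest.

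Section 2 deals with multiple operator integrals, and Section 3 relates them to $R_n$. Chains are studied in Section 4. Section 5 contains the upper and lower estimates for matrices, and the main results are proved in Section 6.

We use the following notation. Derivatives of functions on $\T$ are taken in the complex variable, $\|f\|_{C^n}=\max_{r\le n}\|f^{(r)}\|_\infty$, and $\nabla$ refers to the angular variables. The positive constants $c,C$, and those implicit in $\lesssim$, $\approx$ and $O(\cdot)$, depend only on $n$ and on the Schatten exponents in use. Put $\ell_j=2\pi2^{-j}$. For $j\ge0$, $\D_j$ is the partition of $\T$ into half-open dyadic arcs of length $\ell_j$, $I_j(y)$ is the arc of $\D_j$ containing $y$, and $\D=\bigcup_j\D_j$. For $x\ne y$, we let $j(x,y)$ be the integer $j\ge3$ such that
$$2\ell_j<d(x,y)\le4\ell_j,$$
and we put $j(y,y)=\infty$.

\section{Multiple operator integrals for unitary matrices}

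In this section $U$ is a unitary matrix with spectral projections $P_x$. No constant depends on $U$ or on its size. For a symbol $m\colon\T^{k+1}\to\C$, set
$$
T_m(X_1,\dots,X_k)=\sum_{x_0,\dots,x_k}m(x_0,\dots,x_k)P_{x_0}X_1P_{x_1}\cdots X_kP_{x_k}.
$$
For $a\colon\T^2\to\C$, let $\|a\|_\M$ be the sum of $\sup|a|$ and of the supremum of the total variations of $a(\cdot,y)$ and $a(y,\cdot)$, over all $y$ and all arcs on which $j(\cdot,y)$ is constant. We write $g^{[k]}$ for the $k$-th divided difference of $g$.

The three parts of the next statement are taken from \cite[Theorem 1.1]{CLM}, \cite[Theorem A]{CGPT} and \cite[Section 4]{Pe06} respectively.

\begin{theorem}\label{known}
Let $1<p<\infty$.
\begin{itemize}
\item[(a)] $\|T_a(X)\|_p\lesssim\|a\|_\M\|X\|_p$.
\item[(b)] Suppose that $a$ vanishes on the diagonal, is $C^1$ elsewhere, and satisfies $|a|+d(x,y)|\nabla a|\le1$. Then $\|T_a(X)\|_p\le C\frac{p^2}{p-1}\|X\|_p$, with $C$ absolute.
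\item[(c)] If $g$ is a trigonometric polynomial of degree at most $N$, $1\le k\le n+1$, $1\le p_r\le\infty$ and $\sum_r1/p_r=1$, then
$$\|T_{g^{[k]}}(X_1,\dots,X_k)\|_1\lesssim N^k\|g\|_\infty\prod_r\|X_r\|_{p_r}.$$
\end{itemize}
\end{theorem}

In the references, (a) is stated on $\mathbb Z$, for symbols with bounded variation on the dyadic blocks of each row and column, and (b) is stated on $\R$. To transfer them, cut $\T$ into quarters. This reduces matters to a spectrum contained in an arc of length $3\pi/2$, where $d$ is comparable to the difference of the angles. For (a), enumerate a fine, nearly equidistant grid containing the spectrum, repeating all its points equally often. For (b), remove the block diagonal part of $X$ and realize the eigenvectors as orthonormal functions supported in shrinking intervals around the eigenvalues.

Call $(p_1,p_2)$ \emph{admissible} if $1<p_1,p_2<\infty$ and $1/p:=1/p_1+1/p_2\le1$. Let $\|m\|_{p_1,p_2}$ be the supremum over $U$ of the norm of $T_m\colon\Sc^{p_1}\times\Sc^{p_2}\to\Sc^p$. By complex interpolation, for each admissible pair there are $\theta\in(0,1)$ and an admissible pair $(q_1,q_2)$ such that, for all $m$,
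\begin{equation}\label{interp}
\|m\|_{p_1,p_2}\le\|m\|_{2,2}^{\theta}\,\|m\|_{q_1,q_2}^{1-\theta}.
\end{equation}
Let $\|m\|_\F$ be the infimum of $\int\|a_s\|_\M\|b_s\|_\M\,d\mu(s)$ over all representations
$$m(x,y,z)=\int a_s(x,y)\,b_s(y,z)\,d\mu(s),\qquad\mu\ge0.$$
By Theorem \ref{known}(a), $\|m\|_{p_1,p_2}\lesssim\|m\|_\F$.

For $h\in\mathbb Z$, let $\chi_h(x,y,z)$ be the indicator of the set where $j(z,y)=j(x,y)+h<\infty$. For $x,z\ne y$ it is the mean of $e^{i\lambda(j(z,y)-j(x,y)-h)}$ over $\lambda\in[0,2\pi]$, so $\|\chi_h\|_\F\le1$. The central symbol of this paper is
$$
\tau(x,y,z)=\begin{cases}1&\text{if }j(x,y)<j(z,y),\\ 0&\text{otherwise.}\end{cases}
$$
Let $D$ and $D'$ be the largest and the smallest of the three distances between $x,y,z$. We call $m(x,y,z)$ \emph{regular} if it is $C^1$ where $D>0$, $C^2$ where $D'>0$, and
$$|m|\lesssim1,\qquad|\nabla m|\lesssim1/D,\qquad|\nabla^2m|\lesssim1/(DD').$$

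\begin{lemma}\label{decomp}
A regular symbol can be written as
$$m=\tau\,m(x,y,y)+(1-\tau)\,m(y,y,z)+m',$$
where $\|m'\|_{p_1,p_2}\lesssim1$ for all admissible pairs.
\end{lemma}

\begin{proof}
Transposition exchanges the roles of $x$ and $z$. So it suffices to estimate
\begin{equation}\label{diff}
\sum_{h\ge h_0}\chi_h\cdot\bigl(m(x,y,z)-m(x,y,y)\bigr),\qquad h_0\in\{0,1\}.
\end{equation}
We restrict this symbol to $z=ye^{ir}$ with $0<r\le\pi$; the other half circle is treated in the same way. For $j=j(x,y)<\infty$ and $0<s<4$, put $z_s=ye^{is\ell_j}$ and $c_s(x,y)=\frac{d}{ds}m(x,y,z_s)$. Put $c_s(y,y)=0$. Then $|c_s|\lesssim1$, and \eqref{diff} equals
$$
\int_0^4c_s\sigma_s\,ds,\qquad\text{where}\quad
\sigma_s=\sum_{h\ge h_0}\chi_h\,\mathbf 1_{\{r>s2^h\ell_{j(z,y)}\}}.
$$
Only the $h$ with $s2^h<4$ contribute, hence $\|\sigma_s\|_\F\lesssim\log(8/s)$.

For $l\ge-1$, let $c_{s,l}$ be the restriction of $c_s$ to the set where $j(x,z_s)=j+l$, and put $m_l=\int_0^4c_{s,l}\sigma_s\,ds$. The $m_l$ add up to \eqref{diff}, and
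$$T_{m_l}(X,Y)=\int_0^4T_{\sigma_s}\bigl(T_{c_{s,l}}(X),Y\bigr)\,ds.$$
For fixed $(x,y)$, the set of $s$ with $c_{s,l}(x,y)\neq0$ has measure $\lesssim2^{-l}$. Thus $\int\|T_{c_{s,l}}(X)\|_2^2\,ds\lesssim2^{-l}\|X\|_2^2$, and the Cauchy--Schwarz inequality gives $\|m_l\|_{2,2}\lesssim2^{-l/2}$.

Now fix one of $x,y$ and let the other run over an arc on which $j$ is constant. The condition $j(x,z_s)=j+l$ defines boundedly many subarcs, of length $\lesssim2^{-l}\ell_j$, on which $|\nabla c_s|\lesssim\ell_j^{-1}\max(2^l,1/s)$. Hence $\|c_{s,l}\|_\M\lesssim1/s$. Interpolating Theorem \ref{known}(a) with the trivial bound on $\Sc^2$, we find that $T_{c_{s,l}}$ has norm $\lesssim s^{-\vartheta}$ on $\Sc^{q_1}$, for some $\vartheta=\vartheta(q_1)<1$. Therefore $\|m_l\|_{q_1,q_2}\lesssim1$ for every admissible pair. By \eqref{interp}, the norms $\|m_l\|_{p_1,p_2}$ decay geometrically.
\end{proof}

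\begin{lemma}\label{para}
We have $\tau=\tau'+\tau''$, where $\|\tau'\|_{p_1,p_2}\lesssim1$ for all admissible pairs and, with $C$ absolute,
$$\|\tau''\|_{p_1,p_2}\le C\,\frac{p_1^2}{p_1-1}\,\frac{p^2}{p-1}\qquad\text{if }p>1.$$
\end{lemma}

\begin{proof}
Take $\psi\in C_c^\infty(\R)$ with $\psi(0)=1$. Put $\tau''=\psi\bigl(\log\frac{|x-z|}{|x-y|}\bigr)$, with $\tau''=0$ if $x\in\{y,z\}$. On its support $|x-z|\approx|x-y|\approx D$, so $\tau''$ is regular. Since $\tau''(x,y,y)=1$ for $x\ne y$ and $\tau''(y,y,z)=0$, Lemma \ref{decomp} gives the bound for $\tau'=\tau-\tau''$.

Let $a_\lambda(x,y)=|x-y|^{i\lambda}$ off the diagonal and $a_\lambda(y,y)=0$. Writing $\psi(t)=\int\hat\psi(\lambda)e^{i\lambda t}d\lambda$, we get
$$T_{\tau''}(X,Y)=\int\hat\psi(\lambda)\,T_{a_\lambda}\bigl(T_{a_{-\lambda}}(X)\,Y\bigr)\,d\lambda.$$
It remains to apply Theorem \ref{known}(b) twice.
\end{proof}

We turn to divided differences. Let $g$ be a trigonometric polynomial with $\|g^{(n)}\|_\infty\lesssim1$. Then $|g^{[n]}|\lesssim1$ on $\T^{n+1}$, see \cite[Lemma 3.2]{Sk}. By the recursion for divided differences,
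\begin{equation}\label{diam}
|g^{[n+1]}(x_0,\dots,x_{n+1})|\lesssim1/\operatorname{diam}\{x_0,\dots,x_{n+1}\}.
\end{equation}
Write $x^{(a)}$ for $x$ repeated $a$ times. A \emph{symbol of type $k$} is a function
$$g^{[n]}\bigl(x_0^{(a_0)},\dots,x_k^{(a_k)}\bigr),\qquad a_r\ge1,\quad a_0+\dots+a_k=n+1.$$
Its partial derivatives are multiples of divided differences of higher order. So \eqref{diam} shows that symbols of type $1$ have $\M$-norm $\lesssim1$. Together with one more step of the recursion, it shows that symbols of type $2$ are regular.

The symbols of type $1$ are the functions $\phi^g_a(x,y)=g^{[n]}(x^{(a)},y^{(n+1-a)})$, $1\le a\le n$. For $x\ne y$ the Hermite--Genocchi formula reads
\begin{equation}\label{HG}
\phi_a^g(x,y)=\frac{(x-y)^{-n}}{(a-1)!\,(n-a)!}\int_y^x(t-y)^{a-1}(x-t)^{n-a}g^{(n)}(t)\,dt,
\end{equation}
where we may integrate along either arc $J$ from $y$ to $x$. If $|J|\le2d(x,y)$ and $\kappa,\kappa'\in\C$, it follows that
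\begin{align}
|n!\,\phi^g_a(x,y)-\kappa|&\lesssim\frac1{|J|}\int_J|g^{(n)}-\kappa|,\label{loc1}\\
|n!\,\phi^g_a(x,y)-\kappa|&\lesssim\frac1{|J|}\,\sup_{t\in J}|g^{(n-1)}(t)-\kappa t-\kappa'|,\label{loc2}
\end{align}
the latter after an integration by parts. With \eqref{HG} as a definition, both estimates hold as soon as $g^{(n-1)}$ is Lipschitz.

The next lemma is a variant of the reductions in \cite{PSS,CR}. Its last assertion is known, and we include the proof because the same induction is used in Section 5.

\begin{lemma}\label{elim}
A symbol of type $k\ge2$ is a linear combination, with coefficients depending only on $a_0,\dots,a_k$, of symbols
$$
u\cdot m'(x_0,x_2,x_3,\dots),\qquad v\cdot m'(x_0,x_1,x_3,\dots),\qquad v\cdot m'(x_1,x_2,x_3,\dots).
$$
Here $m'$ is of type $k-1$, the functions $u,v$ depend on $(x_0,x_1,x_2)$, $\|v\|_\F\lesssim1$, and either $u\in\{\tau,1-\tau\}$ or $\|u\|_\F\lesssim1$.

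Consequently, if $m$ is of type $k\ge1$, $1<p_r<\infty$ and $1/p=\sum_r1/p_r<1$, then $\|T_m(X_1,\dots,X_k)\|_p\lesssim\prod_r\|X_r\|_{p_r}$.
\end{lemma}

\begin{proof}
Write $(x,y,z)=(x_0,x_1,x_2)$. Where $\tau=1$, put $t=\frac{z-y}{x-y}$ and use the identity
$$g^{[n]}(x,y,\ldots)=(1-t)\,g^{[n]}(x,z,\ldots)+t\,g^{[n]}(z,y,\ldots)$$
repeatedly, until $x$ or $y$ has disappeared. The terms without $y$ have coefficients $\tau t^l$ with $l\ge0$, and those without $x$ have coefficients $\tau t^l$ with $l\ge1$. For $l\ge1$,
$$
\tau t^l=\sum_{h\ge1}2^{-hl}\chi_h\Bigl(\frac{\ell_{j(x,y)}}{x-y}\Bigr)^l\Bigl(\frac{z-y}{\ell_{j(z,y)}}\Bigr)^l,
$$
so $\|\tau t^l\|_\F\lesssim1$. Where $\tau=0$, exchange $x$ and $z$, and take $t=0$ if $x=y=z$. This proves the first assertion.

The three kinds of symbols give, respectively, the first of the following operators and integrals of the second and of the third:
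\begin{equation}\label{three}
\begin{gathered}
T_{m'}\bigl(T_u(X_1,X_2),X_3,\dots\bigr),\qquad
T_{m'}\bigl(T_a(X_1),T_b(X_2)X_3,X_4,\dots\bigr),\\
T_a(X_1)\,T_{m'}\bigl(T_b(X_2),X_3,\dots\bigr).
\end{gathered}
\end{equation}
For $k=2$ the second one reads $T_{m'}(T_a(X_1))T_b(X_2)$. The last assertion follows by induction on $k$ from Theorem \ref{known}(a) and Lemma \ref{para}.
\end{proof}

\section{From Taylor remainders to multiple operator integrals}

For $f\in C^n(\T)$ we have $\sum_k(1+|k|)^{n-1}|\hat f(k)|\lesssim\|f\|_{C^n}$. Expanding $f$ in its Fourier series, we see that the derivatives defining $R_n$ exist in operator norm, and that $R_n$ is norm continuous in $(f,U,Z)$. In particular $\|R_n\|_1$ is lower semicontinuous. The same expansion gives
\begin{equation}\label{lip}
\|R_n(f,U,Z)-R_n(f,U,Z')\|_1\lesssim(1+\|Z\|+\|Z'\|)^{n-2}\|f\|_{C^n}\|Z-Z'\|_1.
\end{equation}

Fix $\zeta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put $F_j(z)=\sum_k\zeta(2^{-j}k)\hat f(k)z^k$ for $j\ge0$. For $0<\eps\le1$, we write $f_\eps=F_j$, where $2^{-j-1}<\eps\le2^{-j}$. If $\|f\|_{C^n}\le1$, we have the classical estimates
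\begin{equation}\label{approx}
\|f_\eps\|_{C^n}\lesssim1,\qquad\|f_\eps^{(n+1)}\|_\infty\lesssim\eps^{-1},\qquad
\|(f-f_\eps)^{(r)}\|_\infty\lesssim\eps^{n-r}\quad(r<n).
\end{equation}
They do not require the continuity of $f^{(n)}$.

\begin{proposition}\label{trunc}
Let $f$ be a trigonometric polynomial with $\|f\|_{C^n}\le1$, and let $U$ be a unitary matrix. Let $Z=\sum_{l\ge0}Z_l$ be a finite sum of self-adjoint matrices with orthogonal ranges, such that $\rank Z_l\le2^l$ and $\|Z_l\|\le\eps_l$, where $1\ge\eps_0\ge\eps_1\ge\dots>0$. Put $g_l=f_{\eps_l}$. Then
$$
\Bigl\|R_n(f,U,Z)-i^n\sum_{l_1,\dots,l_n}T_{g^{[n]}_{\min(l_1,\dots,l_n)}}(Z_{l_1}U,\dots,Z_{l_n}U)\Bigr\|_1\lesssim\sum_l2^l\eps_l^n.
$$
\end{proposition}

\begin{proof}
For a trigonometric polynomial $g$ and small $X$, we have $g(U+X)=g(U)+\sum_{k\ge1}T_{g^{[k]}}(X,\dots,X)$. Taking $X=(e^{itZ}-1)U$ gives, for $r\ge1$,
\begin{equation}\label{deriv}
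\frac1{r!}\frac{d^r}{dt^r}\bigl(g(e^{itZ}U)\bigr)_{\vert t=0}
=i^r\sum_{k=1}^r\ \sum_{\substack{r_1+\dots+r_k=r\\ r_1,\dots,r_k\ge1}}
T_{g^{[k]}}\Bigl(\frac{Z^{r_1}U}{r_1!},\dots,\frac{Z^{r_k}U}{r_k!}\Bigr).
\end{equation}
Fix $j\ge0$ and take $g=F_j-F_{j-1}$, with $F_{-1}=0$. Its degree is at most $2^{j+1}$, and $\|g\|_\infty\lesssim2^{-nj}$. Let $Z'$ be the sum of the $Z_l$ with $\eps_l\le2^{-j}$, and let $Z''=Z-Z'$. Then $\|Z'\|\le2^{-j}$ and $e^{iZ}=e^{iZ''}e^{iZ'}$.

We use \eqref{deriv} and Theorem \ref{known}(c) in two ways. First, integrate the first derivative along $t\mapsto e^{itZ''}e^{iZ'}U$, and expand the terms of order $r<n$ multilinearly in $Z'$ and $Z''$. Collecting the terms with $q$ factors $Z''$, we get
$$
\|R_n(g,U,Z)-R_n(g,U,Z')\|_1\lesssim\sum_{q=1}^{n-1}2^{-(n-q)j}\|Z''\|_q^q.
$$
Second, Taylor's formula of order $n+1$ yields
$$
\bigl\|R_n(g,U,Z')-i^nT_{g^{[n]}}(Z'U,\dots,Z'U)\bigr\|_1\lesssim2^j\|Z'\|_{n+1}^{n+1}+2^{-j}\|Z\|_n^n,
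$$
where the last term accounts for $k<r=n$ in \eqref{deriv}. We have
$$\|Z''\|_q^q\le\sum_{\eps_l>2^{-j}}2^l\eps_l^q,\qquad\|Z'\|_{n+1}^{n+1}\le\sum_{\eps_l\le2^{-j}}2^l\eps_l^{n+1}.$$
Hence the sum over $j$ of all these errors is $\lesssim\sum_l2^l\eps_l^n$. Finally, a tuple $(l_1,\dots,l_n)$ occurs in $T_{g^{[n]}}(Z'U,\dots,Z'U)$ exactly when $2^{-j}\ge\eps_l$, where $l=\min_r l_r$. The corresponding polynomials $g$ add up to $g_l$.
\end{proof}

\section{Chains and Carleson sequences}

Every $\beta\in\B$ satisfies the standard inequality
\begin{equation}\label{bmo}
|\beta(y,r)-\beta(y,r')|\lesssim1+|\log(r/r')|.
\end{equation}
So a chain has $\lesssim1+\log(r/r')$ points whose distance to the centre lies in $[r',r]$. Subsets of chains are chains. Thus $L_\beta(k,\eps)$ is nonincreasing in both variables, vanishes for $\eps>\pi$, and satisfies
\begin{equation}\label{scale}
L_\beta(k,\eps')\le L_\beta(k,\eps)+C\bigl(1+\log(\eps/\eps')\bigr),\qquad\eps'\le\eps.
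\end{equation}
Put $\Phi_\beta(k,\eps)=\eps^n\log(2+L_\beta(k,\eps))$ and $\Phi_\beta(k,0)=0$. By \eqref{scale},
\begin{equation}\label{mono}
\Phi_\beta(k',\eps')\lesssim\Phi_\beta(k,\eps)\qquad\text{if }k'\ge k\text{ and }\eps'\le\eps.
\end{equation}

A \emph{Carleson sequence} is a family of numbers $w_I\ge0$, $I\in\D$, such that $\sum_{I\subset J}w_I|I|\le|J|$ for all $J\in\D$. We associate with it the sums $\omega_j(y)=\sum_{l\le j}w_{I_l(y)}$.

\begin{lemma}\label{clock}
There is an absolute integer $K_0\ge1$ such that, for every Carleson sequence, some $\beta\in\B$ satisfies $\beta(y,r')-\beta(y,r)\ge1$ whenever
$$\omega_{j'}(y)-\omega_j(y)\ge K_0,\qquad r\in[\ell_j,5\ell_j],\qquad r'\in[\ell_{j'},5\ell_{j'}].$$
\end{lemma}

\begin{proof}
Let $\psi_I(t)=(1-d(t,I)/|I|)_+$, $b=\sum_Iw_I\psi_I$ and $b_j=\sum_{|I|\ge\ell_j}w_I\psi_I$. Since $w_I\le1$, the Lipschitz constant of $b_j$ is $\lesssim2^j$. Let $J$ be an arc with centre $y$ and radius in $[\ell_j,5\ell_j]$. The Carleson condition gives $\int_J(b-b_j)\lesssim\ell_j$. Hence the mean of $|b-b_j(y)|$ over $J$ is $\lesssim1$. So $\beta=cb\in\B$ for an absolute $c>0$, and $\beta(y,r)=cb_j(y)+O(1)$. To conclude, note that $b_{j'}(y)-b_j(y)\ge\omega_{j'}(y)-\omega_j(y)$ for $j'\ge j$.
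\end{proof}

The next lemma is the key to the upper estimate.

\begin{lemma}\label{key}
Let $f$ be a trigonometric polynomial with $\|f\|_{C^n}\le1$. There is $\beta\in\B$ with the following property. Let $0<\eps\le1$, let $g=f_\eps$, and let $S\subset\T$ contain no $(\beta,\eps)$-chain of more than $L$ points. Then for each $\delta\in\{1,\frac12,\frac14,\dots\}$ there is a $\{0,1\}$-valued symbol $\tau_\delta$ with
$$\|\tau_\delta\|_\F\lesssim\log\frac{2+L}\delta$$
such that, for $x,z\in S$, $y\in\T$ and $1\le a,b\le n$,
\begin{equation}\label{small}
\tau_\delta(x,y,z)\ne\tau(x,y,z)\quad\Longrightarrow\quad|\phi^g_a(x,y)-\phi^g_b(z,y)|\lesssim\delta.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Construction of $\beta$.} Let $\varphi_I$ be the mean of $f^{(n)}$ over $I$. For $I\in\D_j$ put
$$\alpha(I)=\sup\bigl\{|n!\,\phi^f_a(x,y)-\varphi_I|\,:\,y\in I,\ j(x,y)=j,\ 1\le a\le n\bigr\},$$
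with $\alpha(I)=0$ if $j<3$. Regard $I$ as an interval of angles, and let
$$\alpha_0(I)=|I|^{-1}\inf_{A\ \text{affine}}\ \sup_{\theta\in9I}|f^{(n-1)}(e^{i\theta})-A(\theta)|.$$
The function $f^{(n-1)}(e^{i\theta})$ is $1$-Lipschitz. So the theorem of Dorronsoro and Jones \cite{Do,Jo} gives $\sum_{I\subset J}\alpha_0(I)^2|I|\lesssim|J|$ for all $J\in\D$.

The best $A$ has bounded slope, hence $A(\theta)=\kappa e^{i\theta}+\kappa'+O(|I|^2)$ on $9I$ for some $\kappa,\kappa'$. The mean $\varphi_I$ differs by $O(|I|)$ from the difference quotient of $f^{(n-1)}$ at the endpoints of $I$. Therefore $\varphi_I=\kappa+O(\alpha_0(I)+|I|)$. By \eqref{loc2} we get $\alpha(I)\lesssim\alpha_0(I)+|I|$, and so
\begin{equation}\label{carl}
\sum_{I\subset J}\alpha(I)^2|I|\lesssim|J|.
\end{equation}

Declare $\T$ to be a $\delta$-stopping arc. If $I$ is a $\delta$-stopping arc, so are the maximal dyadic arcs $I'\subset I$ with $|\varphi_{I'}-\varphi_I|>\delta$. By the orthogonality of martingale increments, the lengths of all the stopping arcs strictly inside a stopping arc $I$ add up to at most $\delta^{-2}|I|$. Let $\mathcal J_\delta$ consist of the $\delta$-stopping arcs, the arcs with $\alpha(I)>\delta$, and the halves of the latter. In view of \eqref{carl},
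$$\sum_{I\in\mathcal J_\delta,\ I\subset J}|I|\lesssim\delta^{-2}|J|,\qquad J\in\D.$$
Thus $w_I=c\sum_\delta\delta^3\mathbf 1_{\mathcal J_\delta}(I)$ is a Carleson sequence for a suitable $c$. Let $\beta$ be given by Lemma \ref{clock}.

Suppose that $j=j(x,y)<j'=j(z,y)<\infty$ and that none of $I_{j+1}(y),\dots,I_{j'}(y)$ lies in $\mathcal J_\delta$. Then $I_j(y)$ and $I_{j'}(y)$ both have $\alpha\le\delta$, and the smallest stopping arc containing them is the same. Hence
\begin{equation}\label{nojump}
n!\,|\phi_a^f(x,y)-\phi^f_b(z,y)|\le4\delta.
\end{equation}

\emph{Construction of $\tau_\delta$.} Let $\mathcal J$ consist of the arcs of $\mathcal J_\delta$ longer than $\eps/\delta$ and of all dyadic arcs with $\delta\eps/2<|I|\le\eps/\delta$. Let $\nu(I)$ be the number of arcs of $\mathcal J$ containing $I$. Call $I\in\D_j$ \emph{occupied} if $j(x,y')=j$ for some $x\in S$ and $y'\in I$.

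Fix $y$. For each occupied $I_j(y)$ there is $x\in S$ with $\ell_j\le d(x,y)\le5\ell_j$. Consider those $j$ for which $I_j(y)$ is occupied and $\ell_j>\eps/\delta$. By Lemma \ref{clock} and the hypothesis on $S$, there are no $L+1$ of the corresponding numbers $\omega_j(y)$ at mutual distances at least $K_0$. So these numbers are covered by $L$ intervals of length $K_0$. In this range of $j$, each unit increase of $\nu(I_j(y))$ increases $\omega_j(y)$ by at least $c\delta^3$. In the range $\ell_j\le\eps/\delta$, the function $\nu(I_j(y))$ takes $\lesssim\log(2/\delta)$ values. Therefore $\nu$ takes fewer than $N$ values on the occupied arcs containing $y$, for some integer $N\lesssim(1+L)\delta^{-3}$ independent of $y$.

For $x\ne y$, let $\gamma(x,y)$ be the number of values taken by $\nu$ on the occupied arcs containing $I_{j(x,y)}(y)$. Put $\gamma(y,y)=N$, and let $\tau_\delta$ be the indicator of $\{\gamma(x,y)<\gamma(z,y)\}$. Then
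$$
\tau_\delta=\frac1{2\pi}\int_0^{2\pi}e^{-i\lambda\gamma(x,y)}\,e^{i\lambda\gamma(z,y)}\sum_{h=1}^Ne^{-ih\lambda}\,d\lambda.
$$
On an arc where $j(x,y)$ is constant, $\gamma$ does not depend on $x$ and has boundedly many jumps in $y$. So $\|e^{i\lambda\gamma}\|_\M\lesssim1$. The $L^1$-estimate for the Dirichlet kernel now gives the bound on $\|\tau_\delta\|_\F$.

\emph{Proof of \eqref{small}.} Clearly $\tau_\delta\le\tau$. Let $x,z\in S$, and suppose that $\tau=1$ and $\tau_\delta=0$ at $(x,y,z)$. Then $j=j(x,y)<j'=j(z,y)<\infty$. The arcs $I_j(y)$ and $I_{j'}(y)$ are occupied, and $\gamma(x,y)=\gamma(z,y)$, so $\nu$ takes the same value on both. Thus none of $I_{j+1}(y),\dots,I_{j'}(y)$ lies in $\mathcal J$. This leaves two cases.

If $\ell_{j'}>\eps/\delta$, then \eqref{nojump} holds. By \eqref{loc2} and \eqref{approx}, replacing $f$ by $g$ in it costs $O(\eps/\ell_{j'})=O(\delta)$. Otherwise $\ell_j\le\delta\eps$. Then \eqref{loc1} and \eqref{approx} show that $\phi^g_a(x,y)$ and $\phi^g_b(z,y)$ both equal $g^{(n)}(y)/n!+O(\delta)$.
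\end{proof}

The following fact will be used to produce chains.

\begin{lemma}\label{annuli}
A set $S\subset\T$ of $M$ points contains a point $y$ such that $j(\cdot,y)$ takes at least $\log_{16}M$ finite values on $S$.
\end{lemma}

\begin{proof}
Put $S_0=S$. If $S_a$ has diameter $D_a>0$, it lies in an arc of length at most $2D_a$. So it has a subset $S_{a+1}$ of diameter at most $D_a/8$ containing at least one sixteenth of its points. It takes at least $\log_{16}M$ steps to reach a singleton $\{y\}$. Each earlier $S_a$ has a point whose distance to $y$ lies in $[D_a/2,D_a]$, and these points give distinct values of $j(\cdot,y)$.
\end{proof}

\section{Finite-dimensional estimates}

In the next two statements, $f$ and $\beta$ are as in Lemma \ref{key}, $U$ is a unitary matrix, and $L_\beta$, $\Phi_\beta$ refer to $U$.

\begin{proposition}\label{upper}
Let $0<\eps\le1$, $g=f_\eps$, $K\ge1$ and $L=L_\beta(K,\eps)$. Let $1<p_r<\infty$ with $\sum_r1/p_r=1$, and let $1<q\le2$. Then, with a constant independent of $q$,
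$$
\|T_{g^{[n]}}(X_1,\dots,X_n)\|_1\lesssim\log(2+L)\prod_r\|X_r\|_{p_r}
+\frac{(K(L+1))^{1-1/q}}{q-1}\prod_r\|X_r\|_{qp_r}.
$$
\end{proposition}

\begin{proof}
We prove this inequality for all symbols of type $k$, $2\le k\le n$, by induction on $k$. Whenever we use a bound at the exponents $qp_r$ which also holds for $q=1$, it is uniform in $q\in[1,2]$ by interpolation.

Let $m$ be of type $2$. By Lemma \ref{decomp}, for some $a,b$ we have
$$m=\phi^g_b(z,y)+\Delta\tau+m',\qquad\Delta=\phi_a^g(x,y)-\phi^g_b(z,y).$$
The first and last terms give bounded maps $\Sc^{p_1}\times\Sc^{p_2}\to\Sc^1$. It remains to estimate $Y=T_{\Delta\tau}(X_1,X_2)$.

In an eigenbasis of $U$, choose a maximal family of disjoint sets of $L+1$ vectors whose eigenvalues form a $(\beta,\eps)$-chain of $L+1$ points. By the definition of $L$, there are fewer than $K$ sets. Let $P$ be the projection onto the span of all these vectors, and $Q=1-P$. Then $\rank P\le K(L+1)$, and the spectrum $S$ of $U$ on the range of $Q$ satisfies the hypothesis of Lemma \ref{key}.

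Write $Y=PY+QYP+QYQ$. In the first two terms, split $\tau=\tau'+\tau''$ by Lemma \ref{para}, and let the two summands of $\Delta$ act on $X_1$ and $X_2$. The part coming from $\tau'$ is $\lesssim\|X_1\|_{p_1}\|X_2\|_{p_2}$ in $\Sc^1$. The part coming from $\tau''$ is $\lesssim(q-1)^{-1}\|X_1\|_{qp_1}\|X_2\|_{qp_2}$ in $\Sc^q$, and its rank is at most $2K(L+1)$. H\"older's inequality gives the required bound for $PY+QYP$.

The term $QYQ$ depends only on the values of $\Delta\tau$ on $S\times\T\times S$. There, by \eqref{small},
$$
\Delta\tau=\Delta\tau_1+\sum_\delta\Delta_\delta,\qquad
\Delta_\delta=\Delta\cdot(\tau_{\delta/2}-\tau_\delta)\,\mathbf 1_S(x)\mathbf 1_S(z).
$$
For every admissible pair we have
$$\|\Delta\tau_1\|_{q_1,q_2}\lesssim\log(2+L),\qquad\|\Delta_\delta\|_{q_1,q_2}\lesssim\log\frac{2+L}\delta.$$
By \eqref{small} again, $|\Delta|\le C\delta$ wherever $\Delta_\delta\ne0$. So in $\Delta_\delta$ we may replace $\Delta$ by $\delta\Psi(\Delta/\delta)$, where $\Psi\in C_c^\infty(\C)$ is a fixed function with $\Psi(w)=w$ for $|w|\le C$. By Fourier inversion on $\C=\R^2$, the symbol $\Psi(\Delta/\delta)$ is an integral, against the integrable function $\hat\Psi$, of products of a unimodular function of $(x,y)$ and one of $(y,z)$. These act isometrically on $\Sc^2$, so
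$$\|\Delta_\delta\|_{2,2}\lesssim\delta\log\frac{2+L}\delta.$$
By \eqref{interp}, $\sum_\delta\|\Delta_\delta\|_{p_1,p_2}\lesssim\log(2+L)$. This settles the case $k=2$.

For $k\ge3$, apply Lemma \ref{elim}. The first two operators in \eqref{three} are covered by the induction hypothesis. Here Lemma \ref{para} applies to $T_u$, because $1/p_1+1/p_2<1$. The third one is $\lesssim\prod_r\|X_r\|_{p_r}$ in $\Sc^1$, by H\"older's inequality and the last assertion of Lemma \ref{elim}.
\end{proof}

\begin{corollary}\label{upperR}
If $Z$ is a self-adjoint matrix with singular values $1\ge s_1\ge s_2\ge\cdots$, then $\|R_n(f,U,Z)\|_1\lesssim\sum_k\Phi_\beta(k,s_k)$.
\end{corollary}

\begin{proof}
Let $Z_l$ be the part of $Z$ corresponding to the $s_k$ with $2^l\le k<2^{l+1}$. Put $\eps_l=s_{2^l}$ and $B_l=2^l\Phi_\beta(2^l,\eps_l)$, omitting the $l$ with $\eps_l=0$. By \eqref{mono}, $\sum_lB_l\lesssim\sum_k\Phi_\beta(k,s_k)$. The error in Proposition \ref{trunc} is $\lesssim\sum_lB_l$.

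Consider the term of that proposition indexed by $(l_1,\dots,l_n)$, and let $l$ and $l'$ be the least and the greatest of the $l_r$. Take $1/p_r=\frac3{2n}$ at one position where $l_r=l$, $1/p_r=\frac1{2n}$ at another position where $l_r=l'$, and $1/p_r=\frac1n$ elsewhere. Put
$$\rho=\prod_r2^{l_r/p_r}=2^{-\frac{l'-l}{2n}}\prod_r2^{l_r/n}.$$
Then $\rho\ge2^l$, and $\prod_r\|Z_{l_r}U\|_{qp_r}\le\rho^{1/q}\prod_r\eps_{l_r}$ for $q\ge1$. Apply Proposition \ref{upper} with $K=2^{l'}$, $\eps=\eps_l$ and
$$\frac q{q-1}=2+\log\bigl(2^{l'-l}(L+1)\bigr).$$
Since $L=L_\beta(2^{l'},\eps_l)\le L_\beta(2^{l_r},\eps_{l_r})$ for every $r$, the trace norm of our term is
$$
\lesssim(1+l'-l)\log(2+L)\,\rho\prod_r\eps_{l_r}\le(1+l'-l)\,2^{-\frac{l'-l}{2n}}\prod_rB_{l_r}^{1/n}.
$$
Now $\prod_rB_{l_r}^{1/n}\le\sum_rB_{l_r}$, and at most $(2h+1)^{n-1}$ tuples with a given $r$-th entry have $l'-l=h$. Hence the sum over all tuples is $\lesssim\sum_lB_l$.
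\end{proof}

For the lower estimate, perturbations of rank one are enough.

\begin{proposition}\label{lower}
Let $\beta\in\B$ and $0<\eps_0\le1$. There is a random analytic polynomial $f$, with $\|f\|_{C^n}\le1$, which has the following property. Let $\eps_0\le\eps\le1$, and let $U$ be the diagonal matrix whose entries are the points of a $(\beta,\eps)$-chain of $M\ge1$ points. Then some rank one projection $\Pi$ satisfies, for both signs,
$$\mathbb E\,\|R_n(f,U,\pm\eps\Pi)\|_1\ge\eps^n(c\log M-C).$$
\end{proposition}

\begin{proof}
Subtracting a constant from $\beta$, we may write $\beta=u+\tilde v$, where $u,v$ are real, $\|u\|_\infty+\|v\|_\infty\lesssim1$, and $\tilde v$ is the conjugate function of $v$. This is Fefferman's theorem, see \cite[Chapter VI]{Ga}. Let $\eta\in(0,\frac13)$ be a constant to be chosen, and let $\lambda$ be uniformly distributed in $[-\eta,\eta]$. Let $G$ be the $n$-fold primitive, vanishing to order $n$ at the origin, of the bounded analytic function $\exp(\lambda(v+i\tilde v))$. Its derivatives up to order $n$ are $O(1)$, and $|G^{(n)}-e^{i\lambda\beta}|\lesssim\eta$ on $\T$. We take $f=c_0G_{\eps_0/4}$, where the constant $c_0$ ensures that $\|f\|_{C^n}\le1$. Then $f_\eps=c_0g$, with $g=G_\eps$. By Proposition \ref{trunc}, it suffices to find $\Pi$ such that $Y=T_{g^{[n]}}(\Pi U,\dots,\Pi U)$ satisfies $\mathbb E\|Y\|_1\ge c\log M-C$.

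Let $y$ be the centre of the chain. Order its points by the value of $\beta(y,d(x,y))$ and keep every $K$-th one, where $K$ depends only on $\eta$. Label the remaining points $x_0,\dots,x_N$ so that $r_a=d(x_a,y)$ increases, and put $\beta_a=\beta(y,r_a)$. By \eqref{bmo}, for $K$ large enough,
$$\eps\le r_0,\qquad r_a\le\eta\,r_{a+1},\qquad|\beta_a-\beta_b|\ge\eta^{-2}\quad(a\ne b).$$
We have $N+1\ge M/K$, and we may assume that $N\ge2$.

For $1\le a<b$, we claim that
\begin{align*}
g^{[n]}(x_a,x_0^{(n-1)},x_b)&=\phi_1^g(x_b,x_0)+O(\eta)\\
&=\phi_1^G(x_b,x_0)+O(\eta)=e^{i\lambda\beta_b}/n!+O(\eta).
\end{align*}
The first equality follows from \eqref{diam}, and the second from \eqref{loc2} and \eqref{approx}. The third follows from \eqref{loc1}, since the mean of $|e^{i\lambda\beta}-e^{i\lambda\beta_b}|$ over $\{t:d(t,y)\le r_b\}$ is at most $\eta$.

Let $\Pi$ project onto the unit vector with coordinates $\sqrt{1-\eta}$ at $x_0$ and $\sqrt{\eta/N}$ at $x_1,\dots,x_N$. In the sum defining an entry of $Y$, the term whose inner variables all equal $x_0$ has relative weight $(1-\eta)^{n-1}$, and the other terms have total relative weight $O(\eta)$. So for distinct $a,b\ge1$,
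$$Y_{ab}=\frac{\eta\,x_0^{n-1}x_b}{n!\,N}\bigl(e^{i\lambda\beta_{\max(a,b)}}+O(\eta)\bigr).$$
The Hilbert matrix $[1/(b-a)]_{a\ne b}$ has norm at most $\pi$. Multiplying its columns by unimodular numbers and pairing it with $Y$, we obtain
$$
\pi\|Y\|_1\ge\frac\eta{n!\,N}\operatorname{Re}\sum_{1\le a<b\le N}\frac{1-e^{i\lambda(\beta_b-\beta_a)}+O(\eta)}{b-a}.
$$
Moreover $|\mathbb E\,e^{i\lambda(\beta_b-\beta_a)}|\le\eta$ and $\sum_{a<b}1/(b-a)\ge N(\log N-1)$. The constants in $O(\eta)$ do not depend on $\eta$, so a small enough $\eta$ gives the result.
\end{proof}

\section{A solution to Peller's problem with prescribed spectral data}

Let $\mathcal A^n$ be the closed subspace of $C^n(\T)$ formed by the $f$ with $\hat f(k)=0$ for $k<0$. The unitary group of $\mathcal H$ is given the strong operator topology, for which it is a Polish space.

\begin{theorem}\label{main}
Let $n\ge2$, let $U$ be a unitary operator on $\mathcal H$ and let $Z\in\Sc^n$ be self-adjoint.
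\begin{itemize}
\item[(a)] If $\|Z\|\le1$, then, with constants depending only on $n$,
$$c\,\Lambda_n(U,Z)\le\sup_{W\ \mathrm{unitary}}\ \sup_{\|f\|_{C^n}\le1}\|R_n(f,U,WZW^*)\|_1\le C\,\Lambda_n(U,Z).$$
This remains true if $f$ is restricted to $\mathcal A^n$.
\item[(b)] If $\Lambda_n(U,Z)<\infty$, then $R_n(f,U,WZW^*)\in\Sc^1$ for all $f\in C^n(\T)$ and all unitaries $W$.
\item[(c)] If $\Lambda_n(U,Z)=\infty$, there is a dense $G_\delta$ set of unitaries $W$, for each of which $R_n(f,U,WZW^*)\notin\Sc^1$ for all $f$ in a dense $G_\delta$ subset of $\mathcal A^n$.
\end{itemize}
\end{theorem}

In case (b), $f\mapsto\operatorname{Tr}R_n(f,U,Z)$ is continuous on $C^n(\T)$. So for $n=2$ the Koplienko--Neidhardt formula extends by density to all of $C^2(\T)$.

\begin{proof}
\emph{The upper estimate in} (a). By lower semicontinuity, we may assume that $f$ is a trigonometric polynomial and that $Z$ has finite rank. Given $\kappa>0$, move each point of $\sigma(U)$ lying within $\kappa$ of $\sigma_e(U)$ to a nearest point of a finite $\kappa$-net of $\sigma_e(U)$. This changes $U$ by at most $2\kappa$ and increases no multiplicity. So we may also assume that $\sigma(U)$ is finite. Then the range of $WZW^*$ lies in a finite-dimensional reducing subspace of $U$, and the remainder vanishes on its complement. Corollary \ref{upperR} applies.

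\emph{The lower estimate in} (a). Let $\Gamma$ be the supremum in (a), with $f$ restricted to $\mathcal A^n$. The function $f(z)=z$ shows that $\Gamma\gtrsim\|Z\|_n^n$. Fix $\beta\in\B$, put $L_k=L_\beta(k,s_k)$, and let $F$ be a finite set of indices $k$ with $s_k>0$ and $L_k\ge16$. It suffices to prove that
\begin{equation}\label{goal}
\Gamma\ge c\sum_{k\in F}s_k^n\log L_k-C\|Z\|_n^n.
\end{equation}

Represent each $x\in\T$ by $\mult(x)$ copies. For each $k\in F$ there are $k$ disjoint sets of $L_k$ copies, each forming a $(\beta,s_k)$-chain. We go through $F$ in increasing order of $kL_k$, and select for each $k$ a $(\beta,s_k)$-chain $\mathcal C_k$ made of $\lfloor\sqrt{L_k}/4\rfloor$ unused copies. To see that this is possible, put $N=kL_k$. The number of copies used before step $k$ is at most
$$\sum_{k'\le N}\tfrac14\sqrt{N/k'}\le N/2.$$
So one of the $k$ sets still has at least $L_k/2$ unused copies.

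Let $U_k$ be the diagonal matrix with entries $\mathcal C_k$. Apply Proposition \ref{lower} with $\eps_0=\min_{k\in F}s_k$ to obtain a random polynomial $f$ and projections $\Pi_k$. Put $Z_k=\pm s_k\Pi_k$, with the sign of the $k$-th eigenvalue of $Z$.

Let $\kappa>0$. Making $U$ scalar on small arcs around the selected points of $\sigma_e(U)$, we get a unitary within $\kappa$ of $U$ which has $\bigoplus_kU_k$ as a direct summand, on a subspace $\mathcal H_0$. The operator $Z$ has infinitely many eigenvalues of modulus at most $\kappa$, counted with multiplicity. So there is a unitary $W$ such that $\mathcal H_0$ reduces $WZW^*$, with a restriction within $\kappa$ of $\bigoplus_kZ_k$. Compress the remainder to $\mathcal H_0$, whose dimension is fixed, and let $\kappa\to0$. For every realization of the polynomial $f$, this gives
$$\Gamma\ge\sum_{k\in F}\|R_n(f,U_k,Z_k)\|_1.$$
Taking expectations yields \eqref{goal}.

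\emph{Proof of} (b) \emph{and} (c). Truncating the eigenvalues of $Z$ at $\pm1$ is a change of finite rank, and it does not affect the finiteness of $\Lambda_n$. By \eqref{lip} we may therefore assume that $\|Z\|\le1$. Then (b) follows from (a).

For (c), let $\Gamma(W)$ be the supremum of $\|R_n(f,U,WZW^*)\|_1$ over the unit ball of $\mathcal A^n$. Since $Z$ is compact, $W\mapsto WZW^*$ is norm continuous, so the sets $\{W:\Gamma(W)\le N\}$ are closed. Suppose that one of them has an interior point $W_0$. Then it contains all unitaries which agree with $W_0$ on some finite-dimensional subspace $\mathcal E$. Any unitary $W$ differs from such a unitary by an operator of rank at most $2\dim\mathcal E$: compose $W$ with a suitable unitary equal to the identity on $(W\mathcal E+W_0\mathcal E)^\perp$. By \eqref{lip}, $\Gamma(W)$ is then bounded in $W$, contradicting (a).

By Baire's theorem, $\{W:\Gamma(W)=\infty\}$ is a dense $G_\delta$. For $W$ in this set, the closed, convex and symmetric sets $\{f\in\mathcal A^n:\|R_n(f,U,WZW^*)\|_1\le N\}$ have empty interior. A second use of Baire's theorem completes the proof.
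\end{proof}

We now derive criteria which do not involve $\beta$. For $S\subset\T$, let $A(S,\eps)$ be the maximum over $y\in\T$ of the number of values taken by $j(x,y)$ for $x\in S$ with $d(x,y)\ge\eps$. Thus $A(S,\eps)$ counts concentric dyadic annuli meeting $S$. The sums below run over the nonzero singular values.

\begin{corollary}\label{whichZ}
Let $Z\in\Sc^n$ be self-adjoint.
\begin{itemize}
\item[(a)] If $\sigma(U)=\sigma_e(U)$, then $\Lambda_n(U,Z)\approx\sum_ks_k^n\log\bigl(2+A(\sigma(U),s_k)\bigr)$.
\item[(b)] We have $R_n(f,U,Z)\in\Sc^1$ for all $f\in C^n(\T)$ and all unitaries $U$ if and only if
$$\sum_ks_k^n\log\log(3+1/s_k)<\infty.$$
If the series diverges, any unitary whose essential spectrum has positive Hausdorff dimension is unitarily equivalent to a $U$ such that $R_n(f,U,Z)\notin\Sc^1$ for some $f\in\mathcal A^n$.
\end{itemize}
\end{corollary}

\begin{proof}
By \eqref{bmo}, $L_\beta(k,\eps)\lesssim A(\sigma(U),\eps)\lesssim\log(3+1/\eps)$. This gives the upper estimate in (a) and the sufficiency in (b).

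Put $A_k=A(\sigma_e(U),s_k)$, which is nondecreasing in $k$. For each $l\ge1$ such that $A_k\ge2^{2^l}$ for some $k$, let $y_l$ be a centre realizing $A_k$ for the first such $k$. Then $w_I=\sum_l2^{-l-1}\mathbf 1_I(y_l)$ is a Carleson sequence, and $\omega_{j'}(y_l)-\omega_j(y_l)\ge2^{-l-1}(j'-j)$ for $j'\ge j$. Let $\beta$ be given by Lemma \ref{clock}. Keeping one out of every $2^{l+1}K_0$ of the annuli about $y_l$ counted by $A_k$, we obtain a chain in $\sigma_e(U)$, which may be repeated at will. So $L_\beta(k,s_k)\gtrsim2^{2^l-l}$ whenever $A_k\ge2^{2^l}$. It follows that
$$\Lambda_n(U,Z)\gtrsim\sum_ks_k^n\log(2+A_k),$$
which proves (a).

If $\sigma_e(U)$ has positive Hausdorff dimension, there is $\alpha>0$ such that it contains at least $\eps^{-\alpha}$ points at mutual distances at least $\eps$, for all small $\eps$. By Lemma \ref{annuli}, $A_k\ge\alpha\log_{16}(1/s_k)$ for large $k$. The rest of (b) now follows from Theorem \ref{main}(c).
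\end{proof}

Recall that $\mu_j(M)\in[0,\infty]$ is the $M$-th largest of the numbers $\rank E_U(I)$, $I\in\D_j$. We put $\mu_j(M)=0$ if $M>2^j$.

\begin{corollary}\label{whichU}
Let $U$ be a unitary operator on $\mathcal H$. Then $R_n(f,U,Z)\in\Sc^1$ for all $f\in C^n(\T)$ and all self-adjoint $Z\in\Sc^n$ if and only if
\begin{equation}\label{mult}
\sum_j2^{-nj}\mu_j(M)<\infty\qquad\text{for some }M.
\end{equation}
\end{corollary}

\begin{proof}
Fix $M\ge2$. Put $\mathcal T_0=\{\T\}$. Among the halves of the arcs of $\mathcal T_{j-1}$, keep $M$ arcs with the largest values of $\rank E_U$, or all of them if there are fewer than $M$. Call this family $\mathcal T_j$. Let $t_j$ be the smallest rank in $\mathcal T_j$ if $\mathcal T_j$ has $M$ members, and $t_j=0$ otherwise. At step $j$ we discard at most $M$ arcs, each of rank at most $t_j$. So the rank of $E_U$ outside $\bigcup\mathcal T_j$ is at most $\rho_j=M(t_0+\dots+t_j)$, and
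\begin{equation}\label{tree}
t_j\le\mu_j(M),\qquad\mu_j(M+1)\le\rho_j.
\end{equation}

Suppose that \eqref{mult} holds for this $M$. Put $\delta_k=\inf\{\ell_j:\rho_j<k\}$. By \eqref{tree},
$$\sum_k\delta_k^n\le\sum_j\ell_j^n\rho_{j+1}<\infty.$$
If $\rho_j<k$, one of the $k$ chains in the definition of $L_\beta(k,\ell_j)$ lies in the closure of $\bigcup\mathcal T_j$. By \eqref{bmo}, an arc of length $\ell_j$ contains boundedly many points of a $(\beta,\ell_j)$-chain. Hence $L_\beta(k,\ell_j)\lesssim M$. By \eqref{scale}, $L_\beta(k,\eps)\lesssim M+\log^+(\delta_k/\eps)$ for all $\eps>0$. Therefore $\Phi_\beta(k,s_k)\lesssim M(s_k^n+\delta_k^n)$ for all $\beta$, and $\Lambda_n(U,Z)<\infty$ for all $Z\in\Sc^n$.

Conversely, suppose that \eqref{mult} fails. By \eqref{tree}, $\sum_j\ell_j^nt_j=\infty$ for every $M$. Fix $N\ge2$, put $K=2K_0$, and choose $M$ with $\log_{16}\lfloor M/4\rfloor\ge KN$.

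Let $j$ satisfy $t_j>0$. Taking every fourth arc of $\mathcal T_j$, we get $\lfloor M/4\rfloor$ midpoints at mutual distances at least $4\ell_j$. By Lemma \ref{annuli}, among them there are $y_j$ and $x_1,\dots,x_N$ such that the integers $l_a=j(x_a,y_j)$ satisfy $l_{a+1}\ge l_a+K$. Necessarily $l_N\le j$. Let $J_a$ be the closure of the arc with midpoint $x_a$. The $J_a$ are disjoint, each has total multiplicity at least $t_j$, and the distance from $y_j$ to any point of $J_a$ lies in $[\ell_{l_a},5\ell_{l_a}]$.

Now choose one arc from each $\mathcal T_l$, uniformly and independently. Put $w_I=\frac12$ on the chosen arcs and $w_I=0$ on the others. This is a Carleson sequence; let $\beta$ be given by Lemma \ref{clock}. Call $j$ \emph{good} if $t_j>0$ and $I_l(y_j)$ is chosen for all $l\in\bigcup_{a<N}(l_a,l_a+K]$. Since $I_l(y_j)\in\mathcal T_l$ for $l\le j$, each $j$ with $t_j>0$ is good with probability at least $M^{-KN}$. If $j$ is good, any choice of one point in each $J_a$ is a $(\beta,\ell_j)$-chain, so $L_\beta(k,\ell_j)\ge N$ for $k\le t_j$.

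The sum of $\ell_j^nt_j$ over the good $j$ has infinite expectation. Fix a choice for which it is at least $2$. Let $\delta'_k$ be the largest $\ell_j$ with $j$ good and $t_j\ge k$, or $0$ if there is none. Then
$$\sum_k(\delta_k')^n\ge\frac12\sum_{j\ \mathrm{good}}\ell_j^nt_j\ge1.$$
Truncating $(\delta'_k)$ and scaling it down, we get a nonincreasing sequence $s^{(N)}$ with $\sum_k(s_k^{(N)})^n=1$ and $\sum_k\Phi_\beta(k,s_k^{(N)})\ge\log N$.

Finally take $N_l$ with $\log N_l\ge4^{nl}$, and let $Z\in\Sc^n$ be positive with singular value sequence $\sum_{l\ge1}2^{-l}s^{(N_l)}$. By \eqref{mono} and the monotonicity of $L_\beta$, we have $\Lambda_n(U,Z)\gtrsim2^{-nl}\log N_l$ for all $l$. So $\Lambda_n(U,Z)=\infty$, and Theorem \ref{main}(c) provides a counterexample.
\end{proof}

If $\sigma_e(U)$ is infinite, then for each $M$ we have $\mu_j(M)=\infty$ for large $j$, so $U$ occurs in counterexamples of every order. If $U$ is diagonal with simple eigenvalues $\exp(ik^{-\alpha})$, $k\ge1$, where $\alpha>0$, then $\mu_j(M)$ is of order $2^{j/\alpha}$ for each $M\ge2$. Such a $U$ occurs in a counterexample of order $n$ exactly when $\alpha\le1/n$.

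\end{document}
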